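\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\mI}{{\mathcal I}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Closed queueing networks without product form:\\ FIFO bottleneck convergence and window flow control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed multi-class queueing networks with large populations and no product form. FIFO stations have arbitrary service-time distributions with a route-independent mean, processor-sharing stations have phase-type service times, and travel times between stations are arbitrary with finite mean.
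First, we prove that the throughputs converge to the solution of a strictly concave optimization problem, which is the proportionally fair allocation when there are no travel times, and that the scaled queue lengths concentrate on its Lagrange multipliers. This holds over every time horizon that is long compared with the population. It establishes, at the level of individual packets, the relation between windows and rates on which the theory of window flow control is built. We deduce that, for large windows, the window rule of TCP Vegas reaches the weighted proportionally fair allocation on every network and for all propagation delays.
Then, we analyze the fluid model. Its queue lengths approach the Lagrange multipliers, although the rates and the composition of the queues may oscillate forever. Under last-come-first-served, these conclusions can fail for an exponentially long time.
\end{abstract}

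\section{Introduction}

A window flow control protocol keeps a fixed number of packets of each connection in the network, and sends a new packet whenever one is acknowledged. A set of such connections is therefore a closed multi-class queueing network. The same model describes computer systems with a fixed number of users and production lines with a fixed amount of work in progress. In each case, the first question is how the populations determine the throughputs. In communication networks the answer underlies the view of congestion control as utility maximization; see Kelly et al.~\cite{KMT} and Mo and Walrand~\cite{MW}.

The answer is known for the product-form networks of Baskett et al.~\cite{BCMP} and Kelly~\cite{Kelly79}. As the populations $n_i$ grow in proportion, the stationary throughputs converge to the maximizer of $\sum_i n_i\log\Lambda_i$ under the capacity constraints, the \emph{proportionally fair} allocation; see Pittel~\cite{Pittel}, Schweitzer~\cite{Schw}, Kelly~\cite{Kelly89} and Walton~\cite{Walton}. Anselmi, D'Auria and Walton~\cite{ADW} proved that the fluid model of a network of exponential processor-sharing queues converges to the same allocation. They left open what happens under other disciplines, and named last-come-first-served as an example.

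Product form is not available in the case that motivates the model. Links serve packets in first-in-first-out (FIFO) order and transmission times are nearly constant, whereas a FIFO station in a product-form network must be exponential. Earlier work that does without product form falls into three groups.
\begin{itemize}
\item \emph{Single-class networks.} Chen and Mandelbaum~\cite{CM} and Kaspi and Mandelbaum~\cite{KM} allow general service times. With one class, there is no question of how routes share a bottleneck.
\item \emph{Static regimes.} Massouli\'e and Roberts~\cite{MR} and Mo and Walrand~\cite{MW} consider FIFO fluid networks with propagation delays. They assume that rates and queues are constant in time, and show that the rates then solve a concave optimization problem. The window dynamics of \cite{MW} take this static relation to hold at every instant. Low et al.~\cite{LPW} identify the equilibrium of TCP Vegas and interpret the protocol as a dual algorithm.
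\item \emph{Dynamics with delays.} Jacobsson et al.~\cite{Jac} and Tang et al.~\cite{Tang} model the queue dynamics induced by windows, and study them mainly by linearization and experiment. They observe that the rates need not converge, and \cite{Tang} also reports unstable queues in a multi-link example with constant windows.
\end{itemize}
To our knowledge, it was not known whether a general multi-route FIFO network, fluid or discrete, attains the throughputs of the static regime.

For \emph{open} networks, Bramson~\cite{BrFIFO,BrPS} used entropy functions to prove that fluid models converge to equilibrium, under FIFO with class-independent mean service times and under processor sharing with exponential service times; see also Bramson et al.~\cite{BDW}. There, fresh fluid enters at a constant rate and flushes out the initial state. A closed FIFO network has no such mechanism. Bursts can circulate forever, so convergence to equilibrium is false, and a route whose bursts met long queues could in principle receive less than its share.

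\subsection{Our contribution.}

The first part of the paper concerns the \emph{long-run} behavior of the discrete network. Theorem~\ref{thm:main} shows that, for large populations, the throughputs are those of the static regime and the scaled queue lengths are its Lagrange multipliers. The topology, the routing, the travel times and the FIFO service-time distributions are arbitrary, subject to equal means at each FIFO station. No irreducibility is assumed, and completely deterministic packet networks are included. The limits in time and in population may be taken in either order or together.

Theorem~\ref{thm:vegas} lets the sources adapt their windows by the congestion-avoidance rule of TCP Vegas, due to Brakmo and Peterson~\cite{BP}. It shows that the throughputs converge to the weighted proportionally fair allocation on every FIFO network. The theorem is about the packet-level system, and the static relation between windows and rates is proved rather than assumed.

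The second part concerns the \emph{transient} behavior. Theorem~\ref{thm:limit} derives the fluid model. Theorem~\ref{thm:fluid} shows that, in every fluid solution, the queue lengths have a square-integrable derivative and approach the set of multipliers. Proposition~\ref{prop:lcfs} shows that the convergence fails under last-come-first-served. This answers the question of \cite{ADW} for both disciplines.

The entropy balance of a FIFO station goes back to Bramson~\cite{BrFIFO}, and entropy was first summed around closed routes in \cite{ADW}. We use the balance differently. It cannot drive the state to an equilibrium, but it does force the \emph{total} length of each queue to stop moving. All routes then see the same delay per unit of work, however bursty they are, and Little's law turns this into the optimality conditions found in \cite{MR,MW}.

Our results for the discrete network are limit theorems without a rate. We also do not obtain the limiting law of the non-bottleneck queues, which \cite{ADW} identifies in the product-form case.

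\subsection{Organization.}
Section~\ref{sec:model} defines the network, the optimization problem, the window rule and the fluid model. Section~\ref{sec:results} states the results. Section~\ref{sec:p1} deduces Theorems~\ref{thm:main} and~\ref{thm:vegas} from Theorems~\ref{thm:limit} and~\ref{thm:fluid}, which are proved independently in Sections~\ref{sec:p2} and~\ref{sec:p3}. The appendix proves Proposition~\ref{prop:lcfs}.

\section{Closed queueing network models.}\label{sec:model}

\subsection{The discrete model.}

There are finite sets $\mJ$ of stations, $\mI$ of routes and $\mS$ of \emph{stages}. Each stage belongs to one route and to one station, and we write $s\in i$ and $s\in j$. Every route and every station has at least one stage, and a route may have several stages at the same station. The routing matrix $P=(P_{sr})$ is a stochastic matrix on $\mS$ whose irreducible closed classes are the routes. We fix a positive vector $v$ with $vP=v$. If the routes are cycles, we take $v_s=1$.

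Service requirements at stage $s$ have a distribution $F_s$ on $(0,\infty)$ with finite mean $1/\mu_s$. Each station has one server of unit speed and is of one of two types.
\begin{itemize}
\item A \emph{FIFO station} $j$ serves customers in order of arrival, with ties broken arbitrarily. The distributions $F_s$, $s\in j$, are arbitrary, but have a common mean: $\mu_s=\mu_j$.
\item A \emph{processor-sharing (PS) station} divides its capacity equally among the customers present. The distributions $F_s$ are exponential, with arbitrary means. Phase-type distributions are obtained by making each phase a stage.
\end{itemize}

We consider a sequence of networks indexed by $N$. In the $N$th network, a customer that completes stage $s$ chooses its next stage $r$ with probability $P_{sr}$. It reaches that stage after a travel time $N\xi$, where $\xi$ has a distribution $G_{sr}$ on $[0,\infty)$ with finite mean $t_{sr}$. We put $\bar G_{sr}(u)=G_{sr}((u,\infty))$. Travel times may be zero. The factor $N$ makes them comparable with the queueing delays, and corresponds to a bandwidth-delay product of the same order as the windows.

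Service requirements are drawn when service begins, and routing choices and travel times are drawn at departure, each independently of the past. At time $0$ all customers are at stations, in arbitrary numbers and order, and none has begun service.

Let $M^N_s(u)$ be the number of customers at stage $s$ at time $u$, excluding those that are travelling, and let $Q^N_j=\sum_{s\in j}M^N_s$. Let $D^N_s(u)$ be the number of service completions at stage $s$ by time $u$. The number of completions in an interval is at most one plus a renewal count at a FIFO station, and is dominated by a Poisson variable at a PS station. Hence
\begin{equation}\label{eq:count}
\bE\big[(D^N_s(u+h)-D^N_s(u))^2\big]\le C(1+h)^2\qquad\text{for all }N,\ u\ge0,\ h\ge0 .
\end{equation}
Throughout, $C$ denotes a constant that may change from line to line.

\subsection{Throughputs and bottlenecks.}

The demand of route $i$ at station $j$ and the mean travel time of route $i$ are
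\[
\theta_{ji}=\sum_{s\in i\cap j}\frac{v_s}{\mu_s},\qquad T_i=\sum_{s\in i}\sum_{r}v_sP_{sr}t_{sr}.
\]
For $n\in(0,\infty)^{\mI}$, let $\Lambda^*(n)$ be the unique solution of
\begin{equation}\label{eq:opt}
\text{maximize}\quad\sum_{i\in\mI}\big(n_i\log\Lambda_i-T_i\Lambda_i\big)\quad\text{subject to}\quad\sum_{i\in\mI}\theta_{ji}\Lambda_i\le1,\ \ j\in\mJ,\quad\text{over}\quad\Lambda\in(0,\infty)^{\mI}.
\end{equation}
This is the problem of \cite{MR,MW}, and for $T=0$ its solution is the proportionally fair allocation. The map $\Lambda^*$ is continuous. The optimal value $V(n)$ is continuously differentiable with $\partial V/\partial n_i=\log\Lambda_i^*(n)$, because it is a maximum of affine functions of $n$ with a unique maximizer.

A feasible $\Lambda$ equals $\Lambda^*(n)$ if and only if there is $q\in[0,\infty)^{\mJ}$ with
\begin{equation}\label{eq:kkt}
n_i=\Lambda_i\Big(T_i+\sum_j\theta_{ji}q_j\Big),\quad i\in\mI,\qquad\qquad q_j\Big(1-\sum_i\theta_{ji}\Lambda_i\Big)=0,\quad j\in\mJ .
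\end{equation}
We write $\mP(n)$ for the nonempty compact set of such multipliers $q$. A station is a \emph{bottleneck} if its constraint is tight at $\Lambda^*(n)$. Every $q\in\mP(n)$ vanishes at the other stations.

\subsection{Varying windows.}\label{sec:windows}

To model adaptive windows, we allow a customer to be deleted or duplicated at the moment it reaches a stage, by any rule that depends only on the past. Let $n^N(u)$ be the vector of route populations at time $u$.

\begin{definition}\label{def:slow}
The populations are \emph{slowly varying} over the horizons $h_N$ if $n^N(u)/N$ stays in a fixed compact subset of $(0,\infty)^{\mI}$, and the expected number of deletions and duplications in $[0,h_N]$ is $o(h_N)$.
\end{definition}

Our example is the following \emph{Vegas network}. All stations are FIFO, the routes are cycles, the travel times are constant, and $T_i>0$. Customers are packets, and the population of a route is its window. The source of route $i$ sits at the entrance of a designated first stage. A packet is \emph{sent} when it enters that stage, and \emph{returns} when it next reaches the source. The source has a target $\alpha_i>0$ and a maximal window $Nw_i$, where $w_i>\alpha_i+T_i/\max_j\theta_{ji}$. Its initial window lies between $N\alpha_i$ and $Nw_i$.

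The source marks the first packet it sends. When the marked packet returns, after a round-trip time $R$, the source uses its current window $W$ to compute
\[
\Delta=W\Big(1-\frac{NT_i}{R}\Big).
\]
If $\Delta<N\alpha_i$ and $W+1\le Nw_i$, it duplicates the returning packet. If $\Delta>N\alpha_i$, it deletes the packet. Otherwise the window is unchanged. We call this an \emph{update}. The source then marks the next packet it sends.

Thus the window moves by at most one packet per round trip, as in \cite{BP}. The idealizations are that no packet is lost, that the source knows its propagation delay, and that the two thresholds of the protocol are equal and proportional to $N$.

\subsection{Fluid model.}

\begin{definition}\label{def:fluid}
A \emph{fluid solution} with population $n\in(0,\infty)^{\mI}$ consists of measurable departure rates $d_s:\bR\to[0,\mu_s]$ and Lipschitz contents $m_s:[0,\infty)\to[0,\infty)$ with the following properties. Put $q_j=\sum_{s\in j}m_s$, and define the arrival rates by
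\begin{subequations}\label{eq:fluid}
\begin{equation}\label{f:a}
a_r(t)=\sum_sP_{sr}\int d_s(t-u)\,G_{sr}(du).
\end{equation}
Then, for almost every $t\ge0$,
\begin{align}
&\dot m_s(t)=a_s(t)-d_s(t),\label{f:m}\\
&\sum_{s\in i}\Big(m_s(t)+\sum_rP_{sr}\int_0^\infty d_s(t-u)\,\bar G_{sr}(u)\,du\Big)=n_i,\label{f:n}\\
&\sum_{s\in j}d_s(t)/\mu_s\le1,\quad\text{with equality if }q_j(t)>0,\label{f:cap}\\
&\int_t^{t+q_j(t)/\mu_j}d_s(u)\,du=m_s(t)\quad\text{if $s\in j$ and $j$ is FIFO},\label{f:fifo}\\
&q_j(t)\,d_s(t)=\mu_sm_s(t)\quad\text{if $s\in j$ and $j$ is PS}.\label{f:ps}
\end{align}
\end{subequations}
\end{definition}

The values of $d_s$ at negative times describe the fluid that is travelling at time $0$. Equation~\eqref{f:fifo} says that the fluid present at time $t$ is exactly the fluid served in the next $q_j(t)/\mu_j$ units of time. By continuity, \eqref{f:n} and \eqref{f:fifo} hold for every $t\ge0$.

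\section{Results on closed networks without product form.}\label{sec:results}

\subsection{Long-run throughputs and queue lengths.}

Our main result is for fixed populations.

\begin{theorem}\label{thm:main}
Suppose that the populations $n^N$ are constant in time, that $n^N/N\to n\in(0,\infty)^{\mI}$, and that $h_N/N\to\infty$. Then, for any initial states and every $s\in i$,
\[
\bE\left|\frac{D^N_s(h_N)}{h_N}-v_s\Lambda^*_i(n)\right|\xrightarrow[N\to\infty]{}0,
\qquad
\frac1{h_N}\int_0^{h_N}\bE\,\dist\Big(\frac{Q^N(u)}N,\mP(n)\Big)\,du\xrightarrow[N\to\infty]{}0 .
\]
\end{theorem}

The horizons may grow arbitrarily fast. So the theorem also holds when one first takes the upper limit as the horizon tends to infinity and then lets $N\to\infty$. The limit depends on the service and travel times only through their means.

\begin{remark}
The condition of equal means allows packet sizes that depend on the route. Suppose that all stations are FIFO and that $1/\mu_s=\sigma_i/c_j$ for $s\in i\cap j$. Give each route-$i$ customer the mass $\sigma_i$. The proof of Theorem~\ref{thm:limit} then yields \eqref{eq:fluid} with $\mu_j=c_j$ and populations $\sigma_in_i$. Theorem~\ref{thm:main} therefore holds with windows, queues and throughputs measured in bits. We make no claim for general class-dependent means, under which open FIFO networks can be unstable \cite{Br94}.
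\end{remark}

For the Vegas network, let $x^*$ be the weighted proportionally fair allocation, which maximizes $\sum_i\alpha_i\log x_i$ under the constraints of \eqref{eq:opt}. Put $n_i^*=\alpha_i+T_ix_i^*$. This is the equilibrium identified in \cite{MW,LPW}.

\begin{theorem}\label{thm:vegas}
In a Vegas network, if $h_N/N^2\to\infty$, then for any initial states and every $s\in i$,
\[
\bE\left|\frac{D^N_s(h_N)}{h_N}-x^*_i\right|\xrightarrow[N\to\infty]{}0,
\qquad
\frac1{h_N}\int_0^{h_N}\bE\left|\frac{n^N(u)}N-n^*\right|du\xrightarrow[N\to\infty]{}0 .
\]
\end{theorem}

The time scale $N^2$ cannot be shortened, since a window needs order $N$ round trips, each of length at least $NT_i$, to change by order $N$.

\subsection{Fluid limits at a typical time.}

We observe the network around a time $U$ that is uniform on $[0,h_N]$ and independent of everything else. For $t\in\bR$, let
\[
\bar D^N(t)=\frac{D^N(U+Nt)-D^N(U)}N,\qquad \bar M^N(t)=\frac{M^N(U+Nt)}N,\qquad\bar n^N(t)=\frac{n^N(U+Nt)}N,
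\]
where the original processes are held constant before time $0$. Write $I_K=[U-KN,U+KN]$. The notation $o_P(N)$ stands for a quantity that, divided by $N$, tends to zero in probability.

\begin{theorem}\label{thm:limit}
Suppose that $h_N/N\to\infty$ and that the populations are slowly varying. Every subsequence of $(\bar D^N,\bar M^N,\bar n^N)$ has a further subsequence that converges in distribution, uniformly on compact sets, to a process $(D,m,n)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, $n$ is constant in time, $D_s(t)=\int_0^td_s$, and $(d,m)$ is a fluid solution with population $n$.
\item[(ii)] The law of $(D(t+\cdot)-D(t),\,m(t+\cdot),\,n)$ does not depend on $t$.
\end{enumerate}
Moreover, the following holds for each $K$ and each FIFO station $j$.
\begin{enumerate}
\item[(iii)] The customer that is $k$th in line at time $u\in I_K$ leaves at time $u+k/\mu_j+o_P(N)$, uniformly in $u$ and $k$.
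\end{enumerate}
\end{theorem}

\subsection{Convergence of the fluid queues.}

\begin{theorem}\label{thm:fluid}
Every fluid solution with population $n$ satisfies
\begin{equation}\label{eq:L2}
\int_0^\infty\Big(\sum_{j\in\mJ}\dot q_j(t)^2+\sum_{j\text{ PS}}\sum_{s\in j}\dot m_s(t)^2\Big)dt\le C,
\end{equation}
where $C$ depends only on the network and on an upper bound for $\sum_in_i$. Moreover, as $t\to\infty$,
\[
\dist(q(t),\mP(n))\to0,\qquad\frac1t\int_0^td_s(u)\,du\to v_s\Lambda_i^*(n)\quad\text{for }s\in i .
\]
If $s\in i\cap j$ and $j$ is a PS station, then also $m_s(t)-v_s\Lambda_i^*(n)q_j(t)/\mu_s\to0$.
\end{theorem}

For PS stations, cyclic routes and no travel times, this recovers the convergence of $m(t)$ proved in \cite[Theorem~4]{ADW}. The theorem also excludes any lasting oscillation of the queue lengths in solutions of \eqref{eq:fluid}. We have not compared these equations in detail with the multi-link example of \cite{Tang}.

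\begin{remark}
At a FIFO station, neither the rates nor the contents of the individual routes need converge. Take one station with $\mu=1$, and two routes that each return to it after a travel time $1$, with $n_1=n_2=1$. Let $d_1$ be the indicator of $[0,1)+2\mathbb Z$, let $d_2=1-d_1$, and let $m_s(t)=\int_t^{t+1}d_s$. This is a fluid solution with $q\equiv1$, in which $m_1$ oscillates between $0$ and $1$.
\end{remark}

Finally, product form alone does not ensure convergence on the fluid time scale.

\begin{proposition}\label{prop:lcfs}
Consider three last-come-first-served preemptive-resume stations and two routes of $N$ customers each. Both routes cycle through stations $1,2,3$ without travel times. Service times are exponential, with rates $(2,1,2)$ on route $1$ and $(1,2,2)$ on route $2$. Then $\Lambda^*=(2/3,2/3)$ and $\mP=\{(1,1,0)\}$.

Start with all customers at station $1$, with those of route $1$ at the bottom of the stack. If $h_N\le(3/2)^N$, then with probability tending to one no route-$1$ customer is served before time $h_N$, and $Q^N(h_N)/N\to(2,0,0)$ in probability.
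\end{proposition}

\section{Proofs of main results.}

\subsection{Analysis of the long-run behavior.}\label{sec:p1}

In this subsection we assume Theorems~\ref{thm:limit} and~\ref{thm:fluid}.

\begin{lemma}\label{lem:typical}
Under the assumptions of Theorem~\ref{thm:limit}, in every limit the vector $q$ is almost surely constant in time and belongs to $\mP(n)$. Moreover, for $s\in i$,
\begin{equation}\label{eq:thr}
\bE\left|\frac{D^N_s(h_N)}{h_N}-\frac{v_s}{h_N}\int_0^{h_N}\Lambda_i^*\Big(\frac{n^N(u)}N\Big)du\right|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By stationarity and \eqref{eq:L2}, the expected integral of $|\dot q|^2$ over any unit interval is at most $C/L$ for every integer $L$. So $q$ is constant. Since $\dist(q(t),\mP(n))\to0$, it belongs to $\mP(n)$.

It suffices to prove \eqref{eq:thr} along a convergent subsequence. Fix $L\ge1$. The integral
\[
\int_0^{h_N}\frac{D_s^N(u+LN)-D_s^N(u)}{LN}\,du
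\]
lies between $D^N_s(h_N)-D^N_s(LN)$ and $D^N_s(h_N+LN)$. By \eqref{eq:count}, it differs from $D_s^N(h_N)$ by $O(LN)=o(h_N)$ in expectation. Hence the upper limit of the left side of \eqref{eq:thr} is at most
\[
\lim_{N\to\infty}\bE\big|\bar D^N_s(L)/L-v_s\Lambda^*_i(\bar n^N(0))\big|=\bE\big|D_s(L)/L-v_s\Lambda_i^*(n)\big| ,
\]
where \eqref{eq:count} gives uniform integrability. The right side tends to zero as $L\to\infty$, by Theorem~\ref{thm:fluid} and bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constant populations are slowly varying. The first assertion follows from \eqref{eq:thr} and the continuity of $\Lambda^*$. The second expression equals $\bE\,\dist(Q^N(U)/N,\mP(n))$. The distance is bounded, and by Lemma~\ref{lem:typical} it vanishes in every subsequential limit.
\end{proof}

For Theorem~\ref{thm:vegas}, we construct a function of the windows that decreases at almost every update.

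\begin{proof}[Proof of Theorem~\ref{thm:vegas}]
Since $\Delta\le W$, a window can decrease only when it exceeds $N\alpha_i$. So for large $N$ the vector $n^N/N$ stays in the box $B=\prod_i[\alpha_i/2,w_i]$. The updates of source $i$ are at least $NT_i$ apart, so there are $O(h_N/N)$ updates before time $h_N$. The populations are therefore slowly varying.

Choose $\kappa>0$ with $\kappa<T_i\Lambda_i^*(n)$ for all $i$ and all $n\in B$. Define
\[
\Psi(n)=\sum_i\int_{\alpha_i}^{n_i}\log\frac{\max(y-\alpha_i,\kappa)}{T_i}\,dy-V(n),
\qquad
\gamma_i(n)=\frac{\partial\Psi}{\partial n_i}=\log\frac{\max(n_i-\alpha_i,\kappa)}{T_i\Lambda_i^*(n)} .
\]
The function $\gamma_i$ is continuous on $B$, and has the same sign and the same zeros as
\[
g_i(n)=n_i-T_i\Lambda_i^*(n)-\alpha_i .
\]
If $g_i(n)=0$ for all $i$, then \eqref{eq:kkt} gives $\alpha_i=\Lambda_i^*(n)\sum_j\theta_{ji}q_j$ for $q\in\mP(n)$. These are the optimality conditions for $x^*$, so $\Lambda^*(n)=x^*$ and $n=n^*$.

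Define the \emph{score} of an update of source $i$ to be $e\,\gamma_i(n)$. Here $e\in\{-1,0,1\}$ is the change of the window, and $n$ is the scaled population just before the update. By uniform continuity of $\gamma$, each update changes $N\Psi(n^N/N)$ by its score plus $o(1)$, uniformly. Since $\Psi$ is bounded on $B$, the total score of the updates in $(0,h_N]$ is $O(N)+o(h_N/N)$.

Let $C_0=1+\max_i\big(T_i+\sum_{s\in i}\mu_s^{-1}\sum_{k\in\mI}w_k\big)$, and let $Y^N$ be the total score of the updates in $(U,U+3C_0N]$. The number of updates in any interval of this length is bounded. Averaging over $U$ gives
\begin{equation}\label{eq:score}
\bE Y^N=\frac{3C_0N}{h_N}\big(O(N)+o(h_N/N)\big)+O(N/h_N)\to0 .
\end{equation}

We now evaluate $Y^N$. Fix $K\ge 5C_0$ and write $\bar n=\bar n^N(0)$. By Theorem~\ref{thm:limit}(iii), with probability tending to one, every packet in the network at any time in $I_K$ returns to its source within time $C_0N$. On this event, every update counted in $Y^N$ concerns a packet sent after $U-C_0N$. Also, every source has at least one such update: within time $C_0N$ it has a marked packet in the network, and that packet returns within a further time $C_0N$.

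By Lemma~\ref{lem:typical}, uniformly in $u\in I_K$,
\[
Q^N(u)=Q^N(U)+o_P(N),\qquad n^N(u)=N\bar n+o_P(N).
\]
The same lemma and \eqref{eq:kkt} show that $T_i+\sum_j\theta_{ji}Q_j^N(U)/N-\bar n_i/\Lambda_i^*(\bar n)\to0$ in probability. By Theorem~\ref{thm:limit}(iii), a packet that joins station $j$ during $I_K$ stays there for time $Q^N_j(U)/\mu_j+o_P(N)$. Hence, at every update of source $i$ counted in $Y^N$,
\[
R=\frac{N\bar n_i}{\Lambda_i^*(\bar n)}+o_P(N),\qquad\text{and so}\qquad\Delta-N\alpha_i=Ng_i(\bar n)+o_P(N).
\]

Fix $\varepsilon>0$. If $|\gamma_i(\bar n)|\ge\varepsilon$, then $|g_i(\bar n)|$ is bounded away from zero by compactness. Outside an event of vanishing probability, all these updates of source $i$ then have $e=-\operatorname{sign}\gamma_i(\bar n)$. The maximal window does not interfere, because $g_i(\bar n)<0$ implies $\bar n_i<\alpha_i+T_i/\max_j\theta_{ji}<w_i$. The sources with $|\gamma_i(\bar n)|<\varepsilon$ contribute at most $C\varepsilon$. Therefore, with probability tending to one,
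\[
Y^N\le-\sum_i|\gamma_i(\bar n)|+C\varepsilon .
\]
Both sides are bounded and $\varepsilon$ is arbitrary, so \eqref{eq:score} gives $\bE\sum_i|\gamma_i(\bar n)|\to0$. The only possible common zero of the $\gamma_i$ is $n^*$. Hence $\bE|\bar n-n^*|\to0$, which is the second assertion, and $\Lambda^*(n^*)=x^*$. The first assertion follows from \eqref{eq:thr}.
\end{proof}

\subsection{Proof of the fluid limit.}\label{sec:p2}

Observing a process at a uniform time to obtain a stationary limit is the classical device of Krylov and Bogolyubov. Here it also controls long service and travel times using first moments only.

For fixed $K$, the probability that $I_K\subset[0,h_N]$ tends to one, and we work on this event. The expected number of deletions and duplications in $I_K\cap[0,h_N]$ is at most $(2KN/h_N)\,o(h_N)=o(N)$.

\begin{lemma}\label{lem:service}
Let $j$ be a FIFO station and let $B_j(u)$ be its busy time in $[0,u]$. Uniformly in $u\le u'$ in $I_K$,
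\begin{equation}\label{eq:busy}
\sum_{s\in j}\big(D^N_s(u')-D_s^N(u)\big)=\mu_j\big(B_j(u')-B_j(u)\big)+o_P(N).
\end{equation}
Moreover, Theorem~\ref{thm:limit}(iii) holds.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By Wald's identity and \eqref{eq:count}, the expected time in $[0,h_N]$ spent on services longer than $\varepsilon N$ is at most
\[
Ch_N\sum_{s\in j}\int_{(\varepsilon N,\infty)}y\,F_s(dy)=o(h_N).
\]
So the service in progress at time $U-KN$, if any, has length $o_P(N)$.

For each $s\in j$, the services that begin after that time form an i.i.d.\ sequence with mean $1/\mu_j$. By the strong law of large numbers, for any $C$, the sum of the first $k$ of them is $k/\mu_j+o_P(N)$ uniformly in $k\le CN$. In particular, each of them is $o_P(N)$. If $C$ is large, then with probability tending to one fewer than $CN$ of them begin in $I_K$. Summing over $s\in j$ gives \eqref{eq:busy}.

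From time $u$ until the $k$th customer in line leaves, the server is busy, and it completes exactly $k$ services. Since $k\le CN$, applying \eqref{eq:busy} with a larger $K$ gives (iii).
\end{proof}

\begin{lemma}\label{lem:travel}
Let $Z^N_{sr}(u)$ be the number of customers travelling from $s$ to $r$ at time $u$. For each fixed $t$,
\[
\frac{Z^N_{sr}(U+Nt)}N-P_{sr}\int_{(t-K,t]}\bar G_{sr}(t-y)\,d\bar D^N_s(y)
\]
tends to zero in probability as first $N\to\infty$ and then $K\to\infty$.
\end{lemma}

\begin{proof}
A customer with travel time $N\xi$ spends time $N(\xi-K)^+$ as a traveller that left at least $KN$ ago. By Wald's identity, \eqref{eq:count} and averaging over $U$, the expected number of such travellers at time $U+Nt$ is at most $CN\int_K^\infty\bar G_{sr}(y)\,dy$. The integral tends to zero as $K\to\infty$.

For the other travellers, condition on $U$. Given the history up to a departure from $s$ at time $U+Ny$, with $y\in(t-K,t]$, the departing customer is travelling to $r$ at time $U+Nt$ with probability $P_{sr}\bar G_{sr}(t-y)$. This event is determined by the choices drawn at that departure. The indicators minus their conditional probabilities are therefore bounded martingale differences, and the expected number of them is $O(N)$. Their sum has variance $O(N)$, so it is $o_P(N)$.
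\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
At a PS station, $D^N_s$ has intensity $\mu_sM^N_s/Q^N_j\le\mu_s$, with $0/0=0$. By Doob's inequality, uniformly in $u\le u'$ in $I_K$,
\begin{equation}\label{eq:psmart}
D^N_s(u')-D^N_s(u)=\mu_s\int_u^{u'}\frac{M_s^N(y)}{Q_j^N(y)}\,dy+o_P(N).
\end{equation}
By \eqref{eq:busy} and \eqref{eq:psmart}, the sequence $\bar D^N$ is tight, and each limit $D_s$ is nondecreasing and $\mu_s$-Lipschitz. The vectors $\bar M^N(0)$ and $\bar n^N(0)$ are bounded. Pass to a subsequence along which all three converge jointly. Since there are $o_P(N)$ deletions and duplications in $I_K$, the limit $n$ is constant in time.

The function $\bar G_{sr}$ is bounded with countably many discontinuities, and the limit measure $d_s(y)\,dy$ has no atoms. So Lemma~\ref{lem:travel} shows that, jointly with the above and for any finite set of times,
\[
\frac{Z_{sr}^N(U+Nt)}N\ \longrightarrow\ z_{sr}(t)=P_{sr}\int_0^\infty d_s(t-u)\bar G_{sr}(u)\,du=P_{sr}\int\big(D_s(t)-D_s(t-u)\big)G_{sr}(du).
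\]
By the law of large numbers, the number of departures from $s$ in a subinterval of $I_K$ that are routed to $r$ is $P_{sr}$ times the total, up to $o_P(N)$. Hence the scaled number of arrivals at $r$ between $U$ and $U+Nt$, counted negatively for $t<0$, converges to
\[
\sum_s\big(P_{sr}D_s(t)-z_{sr}(t)+z_{sr}(0)\big)=\sum_sP_{sr}\int\big(D_s(t-u)-D_s(-u)\big)G_{sr}(du)=\int_0^ta_r ,
\]
with $a_r$ given by \eqref{f:a}. The arrival counts are monotone and the limit is continuous, so this convergence is uniform on compact sets. It follows that $\bar M^N$ converges in the same sense to a Lipschitz function $m$ that satisfies \eqref{f:m}. Counting the customers of route $i$ gives \eqref{f:n}.

By Skorokhod's representation theorem, we may take the convergence to be almost sure. On a compact interval where $q_j>0$, station $j$ is then busy throughout for large $N$, and $\bar M^N_s/\sum_{r\in j}\bar M^N_r\to m_s/q_j$ uniformly. So \eqref{eq:busy} and \eqref{eq:psmart} give \eqref{f:cap} and \eqref{f:ps}; the latter is trivial where $q_j=0$.

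At a FIFO station, exactly $M^N_s(u)$ stage-$s$ customers leave between time $u$ and the departure of the last customer present at $u$. By (iii), that departure occurs at time $u+Q_j^N(u)/\mu_j+o_P(N)$. This gives \eqref{f:fifo} and completes (i).

Finally, the laws of $U$ and $U+Nt$ differ in total variation by at most $N|t|/h_N\to0$. This proves (ii).
\end{proof}

\subsection{Proof of convergence of the fluid queues.}\label{sec:p3}

Fix a fluid solution and $L>0$. All rates and contents are bounded. In this subsection, $O(1)$ is a quantity bounded by a constant that depends only on the network and on an upper bound for $\sum_in_i$. In particular, it does not depend on $L$. Define
\[
\Phi(x)=x\log x,\qquad\mH(f)=\int_0^L\Phi(f(t))\,dt,\qquad\psi(x,y)=x\log\frac xy-x+y ,
\]
with $\Phi(0)=\psi(0,0)=0$. Taylor's formula gives
\begin{equation}\label{eq:psi}
\psi(x,y)\ge\frac{(x-y)^2}{2\max(x,y)} .
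\end{equation}
We use the fact that the derivative of a Lipschitz function vanishes almost everywhere on its zero set. The next three lemmas compare the entropy $\mH$ of the flows before and after each part of the network.

\begin{lemma}[Travel and routing]\label{lem:route}
$\sum_{s\in\mS}\mH(a_s)\le\sum_{s\in\mS}\mH(d_s)+O(1)$.
\end{lemma}

\begin{proof}
Since $\sum_sv_sP_{sr}=v_r$, Jensen's inequality applied to \eqref{f:a} gives
\[
v_r\Phi\big(a_r(t)/v_r\big)\le\sum_sv_sP_{sr}\int\Phi\big(d_s(t-u)/v_s\big)\,G_{sr}(du).
\]
Integrate over $t\in[0,L]$. A shift by $u$ changes the integral of a bounded function by at most $Cu$, and $G_{sr}$ has finite mean. Summing over $r$ yields
\[
\sum_sv_s\mH(a_s/v_s)\le\sum_sv_s\mH(d_s/v_s)+O(1).
\]
Now $v_s\Phi(x/v_s)=\Phi(x)-x\log v_s$, and $\int_0^L(a_s-d_s)=O(1)$ by \eqref{f:m}.
\end{proof}

\begin{lemma}[FIFO stations]\label{lem:fifo}
If $j$ is FIFO and $\tau(t)=t+q_j(t)/\mu_j$, then
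\[
\sum_{s\in j}\mH(d_s)=\sum_{s\in j}\mH(a_s)-\mu_j\int_0^L\psi(\dot\tau,1)\,dt+O(1).
\]
\end{lemma}

\begin{proof}
Put $a=\sum_{s\in j}a_s$. By \eqref{f:m} and \eqref{f:cap}, we have $\dot\tau=a/\mu_j$ almost everywhere on $\{q_j>0\}$. Also $\dot\tau=1$ almost everywhere on $\{q_j=0\}$. So $\tau$ is nondecreasing and Lipschitz, and in both cases
\begin{equation}\label{eq:alog}
a\log\dot\tau=\mu_j\Phi(\dot\tau)=\mu_j\psi(\dot\tau,1)+\dot q_j .
\end{equation}
By \eqref{f:fifo} and \eqref{f:m}, $\int_{\tau(0)}^{\tau(t)}d_s=\int_0^ta_s$ for all $t\ge0$. The change of variables $u=\tau(t)$ shows that $d_s(\tau(t))\dot\tau(t)=a_s(t)$ almost everywhere. In particular, $a_s=0$ where $\dot\tau=0$. With the convention $0\log0=0$, the same change of variables gives
\[
\int_{\tau(0)}^{\tau(L)}\Phi(d_s(u))\,du=\int_0^L\big(\Phi(a_s)-a_s\log\dot\tau\big)\,dt .
\]
The left side is $\mH(d_s)+O(1)$, because $\tau(t)-t$ is bounded. Sum over $s\in j$, and use \eqref{eq:alog} and $\int_0^L\dot q_j=O(1)$.
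\end{proof}

\begin{lemma}[PS stations]\label{lem:ps}
If $j$ is PS, then
\[
\sum_{s\in j}\mH(d_s)\le\sum_{s\in j}\mH(a_s)-\sum_{s\in j}\int_0^L\psi(a_s,d_s)\,dt+O(1).
\]
\end{lemma}

\begin{proof}
We regularize the entropy function of \cite{BrPS,ADW}. Let $k$ be the number of stages at $j$. For $\varepsilon\in(0,1]$, set
\[
\ell_s^\varepsilon=\log\frac{\mu_s(m_s+\varepsilon)}{q_j+k\varepsilon},\qquad b_\varepsilon=\sum_{s\in j}(m_s+\varepsilon)\,\ell^\varepsilon_s .
\]
Then $b_\varepsilon$ is a smooth function of $m$, with $\partial b_\varepsilon/\partial m_s=\ell_s^\varepsilon$, and it is $O(1)$ uniformly in $\varepsilon$. Let $E_s=\{t\in[0,L]:m_s(t)>0\}$. Almost everywhere outside $E_s$ we have $a_s=d_s$. Hence
\[
\sum_{s\in j}\int_{E_s}(a_s-d_s)\,\ell_s^\varepsilon\,dt=b_\varepsilon(m(L))-b_\varepsilon(m(0))=O(1).
\]
On $E_s$, equation \eqref{f:ps} gives $d_s=\mu_sm_s/q_j>0$. So $\ell^\varepsilon_s$ lies between $\log d_s$ and $\log(\mu_s/k)$, and tends to $\log d_s$ as $\varepsilon\to0$. Thus $d_s\ell_s^\varepsilon$ is uniformly bounded, and $a_s\ell_s^\varepsilon$ is uniformly bounded above. By Fatou's lemma,
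\[
\sum_{s\in j}\int_{E_s}(a_s-d_s)\log d_s\,dt\ge-C .
\]
On $E_s$ we have the identity
\[
\Phi(a_s)-\Phi(d_s)=\psi(a_s,d_s)+(a_s-d_s)+(a_s-d_s)\log d_s .
\]
Outside $E_s$, the quantities $\Phi(a_s)-\Phi(d_s)$, $\psi(a_s,d_s)$ and $a_s-d_s$ vanish almost everywhere. Integrating and summing over $s\in j$ proves the lemma.
\end{proof}

The last lemma shows that constant queue lengths determine the average rates, whether or not the rates themselves are constant.

\begin{lemma}\label{lem:little}
Let $J_k\subset[0,\infty)$ be intervals whose lengths tend to infinity, and write $\langle f\rangle_k$ for the average of $f$ over $J_k$. Suppose that $\sup_{t\in J_k}|q(t)-p|\to0$ for some vector $p$. Then $p\in\mP(n)$ and, for $s\in i\cap j$,
\[
\langle d_s\rangle_k\to v_s\Lambda^*_i(n),\qquad\langle m_s\rangle_k\to v_s\Lambda^*_i(n)\,p_j/\mu_s .
\]
\end{lemma}

\begin{proof}
Take any subsequence along which $\langle d_s\rangle_k\to x_s$ for every $s$. Since $d_s$ is bounded, $\langle d_s(\cdot-u)\rangle_k\to x_s$ for each fixed $u\in\bR$. By dominated convergence in \eqref{f:a}, $\langle a_r\rangle_k\to\sum_sx_sP_{sr}$. By \eqref{f:m}, this limit equals $x_r$. Since each route is irreducible, $x_s=v_s\Lambda_i$ for $s\in i$, for some $\Lambda_i\ge0$.

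At a FIFO station, \eqref{f:fifo} gives $m_s(t)=\int_0^{p_j/\mu_j}d_s(t+u)\,du+o(1)$ uniformly on $J_k$. At a PS station, \eqref{f:ps} gives $m_s(t)=p_jd_s(t)/\mu_s+o(1)$. In both cases $\langle m_s\rangle_k\to x_sp_j/\mu_s$. Averaging \eqref{f:n}, and using $\int_0^\infty\bar G_{sr}=t_{sr}$, we obtain
\[
n_i=\Lambda_i\Big(\sum_j\theta_{ji}p_j+T_i\Big).
\]
In particular, $\Lambda_i>0$. Averaging \eqref{f:cap} gives $\sum_i\theta_{ji}\Lambda_i\le1$, with equality if $p_j>0$. So $\Lambda$ is feasible and $(\Lambda,p)$ satisfies \eqref{eq:kkt}. Hence $\Lambda=\Lambda^*(n)$ and $p\in\mP(n)$. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
Add the conclusions of Lemmas~\ref{lem:fifo} and~\ref{lem:ps} over all stations, and apply Lemma~\ref{lem:route}. The entropies cancel, and what remains is
\[
\sum_{j\text{ FIFO}}\mu_j\int_0^L\psi(1+\dot q_j/\mu_j,1)\,dt+\sum_{j\text{ PS}}\sum_{s\in j}\int_0^L\psi(a_s,d_s)\,dt\le C ,
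\]
with $C$ independent of $L$. All arguments of $\psi$ are bounded, so \eqref{eq:psi} and \eqref{f:m} give \eqref{eq:L2}.

Let $\varepsilon(t)$ be the integral in \eqref{eq:L2} taken over $[t,\infty)$, and put
\[
L(t)=1+\min\big(t^{1/2},\varepsilon(t)^{-1/2}\big).
\]
Then $L(t)\to\infty$ and $L(t)\varepsilon(t)\to0$. By the Cauchy--Schwarz inequality, the oscillation of $q$ over $[t,t+L(t)]$ tends to zero. So does the oscillation of each $m_s$ at a PS station.

Every sequence $t_k\to\infty$ has a subsequence along which $q(t_k)$ converges to some $p$, and Lemma~\ref{lem:little} applies to the intervals $[t_k,t_k+L(t_k)]$. This proves that $\dist(q(t),\mP(n))\to0$, and it proves the assertion about PS stations. It also shows that the average of $d_s$ over $[t,t+L(t)]$ tends to $v_s\Lambda_i^*(n)$. Finally, divide $[0,\infty)$ into consecutive intervals of this form. Since $L(t)=o(t)$, the average of $d_s$ over $[0,t]$ has the same limit.
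\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:lcfs}.}

With $n=(1,1)$, the constraints of \eqref{eq:opt} are
\[
\tfrac12\Lambda_1+\Lambda_2\le1,\qquad\Lambda_1+\tfrac12\Lambda_2\le1,\qquad\tfrac12(\Lambda_1+\Lambda_2)\le1 .
\]
The conditions \eqref{eq:kkt} hold for $\Lambda=(2/3,2/3)$, and their only solution $q$ is $(1,1,0)$.

No route-$1$ customer is served until station $1$ first contains no route-$2$ customer. Until then, the numbers $(k_1,k_2,k_3)$ of route-$2$ customers evolve as a single-class cyclic network with rates $(1,2,2)$. Its stationary distribution is proportional to $2^{-(k_2+k_3)}$, with a normalizing constant between $1$ and $4$. The initial state $(N,0,0)$ thus has stationary probability at least $1/4$. So the probability of any event for this network is at most four times its probability in the stationary process.

There are $N$ states with $k_1=1$, each of weight $2^{1-N}$. In the stationary process, transitions into $\{k_1=0\}$ therefore occur at rate at most $N2^{1-N}$. The probability of such a transition before time $h_N$, from the given initial state, is at most $8Nh_N2^{-N}$, which tends to zero. The same comparison shows that $\bE[k_2+k_3]$ is bounded uniformly in time and in $N$. Hence $Q^N(h_N)/N\to(2,0,0)$ in probability. \qed

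\begin{thebibliography}{99}
\bibitem{ADW} J.~Anselmi, B.~D'Auria and N.~Walton. Closed queueing networks under congestion: non-bottleneck independence and bottleneck convergence. \emph{Math. Oper. Res.} 38, 2013. arXiv:1207.0382.
\bibitem{BCMP} F.~Baskett, K.~M. Chandy, R.~R. Muntz and F.~G. Palacios. Open, closed, and mixed networks of queues with different classes of customers. \emph{J. ACM} 22, 1975.
\bibitem{BP} L.~S. Brakmo and L.~L. Peterson. TCP Vegas: end to end congestion avoidance on a global Internet. \emph{IEEE J. Sel. Areas Commun.} 13, 1995.
\bibitem{Br94} M.~Bramson. Instability of FIFO queueing networks. \emph{Ann. Appl. Probab.} 4, 1994.
\bibitem{BrFIFO} M.~Bramson. Convergence to equilibria for fluid models of FIFO queueing networks. \emph{Queueing Syst.} 22, 1996.
\bibitem{BrPS} M.~Bramson. Convergence to equilibria for fluid models of head-of-the-line proportional processor sharing queueing networks. \emph{Queueing Syst.} 23, 1996.
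\bibitem{BDW} M.~Bramson, B.~D'Auria and N.~Walton. Proportional switching in first-in, first-out networks. \emph{Oper. Res.} 65, 2017.
\bibitem{CM} H.~Chen and A.~Mandelbaum. Discrete flow networks: bottleneck analysis and fluid approximations. \emph{Math. Oper. Res.} 16, 1991.
\bibitem{Jac} K.~Jacobsson, L.~L.~H. Andrew, A.~Tang, K.~H. Johansson, H.~Hjalmarsson and S.~H. Low. ACK-clocking dynamics: modelling the interaction between windows and the network. In \emph{Proc. IEEE INFOCOM}, 2008.
\bibitem{KM} H.~Kaspi and A.~Mandelbaum. Regenerative closed queueing networks. \emph{Stochastics Stochastics Rep.} 39, 1992.
\bibitem{Kelly79} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{Kelly89} F.~P. Kelly. On a class of approximations for closed queueing networks. \emph{Queueing Syst.} 4, 1989.
\bibitem{KMT} F.~P. Kelly, A.~K. Maulloo and D.~K.~H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. \emph{J. Oper. Res. Soc.} 49, 1998.
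\bibitem{LPW} S.~H. Low, L.~L. Peterson and L.~Wang. Understanding TCP Vegas: a duality model. \emph{J. ACM} 49, 2002.
\bibitem{MR} L.~Massouli\'e and J.~Roberts. Bandwidth sharing: objectives and algorithms. \emph{IEEE/ACM Trans. Netw.} 10, 2002.
\bibitem{MW} J.~Mo and J.~Walrand. Fair end-to-end window-based congestion control. \emph{IEEE/ACM Trans. Netw.} 8, 2000.
\bibitem{Pittel} B.~Pittel. Closed exponential networks of queues with saturation: the Jackson-type stationary distribution and its asymptotic analysis. \emph{Math. Oper. Res.} 4, 1979.
\bibitem{Schw} P.~J. Schweitzer. Approximate analysis of multiclass closed networks of queues. In \emph{Proc. Int. Conf. on Stochastic Control and Optimization}, Amsterdam, 1979.
\bibitem{Tang} A.~Tang, L.~L.~H. Andrew, K.~Jacobsson, K.~H. Johansson, H.~Hjalmarsson and S.~H. Low. Queue dynamics with window flow control. \emph{IEEE/ACM Trans. Netw.} 18, 2010.
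\bibitem{Walton} N.~S. Walton. Proportional fairness and its relationship with multi-class queueing networks. \emph{Ann. Appl. Probab.} 19, 2009. arXiv:0809.2697.
\end{thebibliography}

\end{document}
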